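\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{array,longtable}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lem}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\cutrk}{\mathrm{cutrk}}
\newcommand{\rw}{\mathrm{rw}}
\numberwithin{equation}{section}

\begin{document}

\title{Trellis Complexity of Quadratic Residue Codes\\ and Rank-Width of Paley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The state complexity of a linear code measures the size of its smallest trellis over all orderings of the coordinates.
For quadratic residue codes of length $n$, the minimum distance gives a lower bound of order $\sqrt n$, while the Wolf bound gives an upper bound of order $n$.
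The same gap occurs for the rank-width of Paley graphs.
We prove a lower bound of order $n/\log n$ for both, so that the exponent of growth is $1$.
More generally, the Wolf bound is tight up to a factor $O(\log n)$ for every doubly transitive linear code, and up to a factor $O(\log^2 n)$ for every constacyclic code of prime length over a fixed finite field.
The proofs make no use of the minimum distance.
They rest on an inequality of Pl\"unnecke type for the rank function of a code.
\end{abstract}

\section{Introduction}
Trellises are the standard tool for maximum-likelihood decoding of linear block codes.
The size of the minimal trellis of a code depends on the order of its coordinates, and a basic problem is to determine how much can be saved by reordering them (see \cite{Vardy}).
We write $s(C)$ for the largest dimension of a state space in the minimal trellis of $C$, minimized over all orderings.
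For an $[n,k,d]$ code, the Wolf bound \cite{Wolf} states that $s(C)\leq\min\{k,n-k\}$.

Good orderings are known for several classes of codes.
Berger and Be'ery in \cite{Berger93} computed $s(C)$ for Reed--Muller codes; at rate $\frac12$ it has order $n/\sqrt{\log n}$.
The same authors in \cite{Berger95} reduced the trellises of cyclic codes of composite length.
Kiely {\it et al.} in \cite{Kiely} gave an optimal ordering of the $[48,24,12]$ quadratic residue code.
In general, computing $s(C)$ is NP-hard \cite{Kashyap}.

Lower bounds come from the minimum distance, or from the generalized Hamming weights when these are known (see \cite{Muder}, \cite{Forney}).
The basic asymptotic result is due to Lafourcade and Vardy \cite{LV}:

{\it Theorem 1.1 (Distance bound):~ Every $[n,k,d]$ linear code $C$ satisfies $s(C)\geq k(d-1)/n$.}

For quadratic residue codes, Theorem 1.1 and the square-root bound \cite[Chapter 16]{MS} give a lower bound of order $\sqrt n$.
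As far as we know, no bound of larger order has been published.
This leaves open whether some ordering brings $s(C)$ down to $n^{1-\varepsilon}$.

The corresponding parameter of a graph is its rank-width \cite{OS}, which is also the entanglement width of the associated quantum graph state (see \cite{Hein}, \cite{Nest}).
Random graphs have linear rank-width \cite{LLO}, and Cam {\it et al.} in \cite{Cam} obtained deterministic graphs of large rank-width from expansion.
For Paley graphs on $n$ vertices, the best lower bound known to us again has order $\sqrt n$.
It follows from the bound of Javelle {\it et al.} in \cite{JMP} on the minimum degree under local complementation.

In this paper we show that the exponent is $1$ in both problems.
Suppose that a set $T$ of coordinates carries little more than its proportional share of the information.
We show that, after a suitable shortening of the code, the same is true on average for an intersection of random images of $T$ under automorphisms.
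About $\log n$ images suffice to isolate a single coordinate, and a single coordinate carries much more than its share.
The first step adapts Petridis' proof \cite{Petridis} of Pl\"unnecke's inequality for sumsets; see Lecouvey \cite{Lecouvey} for versions of that inequality for vector spaces.

Throughout, $\log$ is taken to base $2$, and $\kappa=\min\{k,n-k\}$ is assumed to be positive.
We obtain four classes of lower bounds:
\begin{itemize}
\item[{(i)}]
$$s(C)\geq\frac{\kappa\ln\frac{n-1}{\kappa}}{4\lceil2\log n\rceil}$$
where $C$ is a doubly transitive linear code of length $n\geq3$ over any field.

\item[{(ii)}]
$$s(C)\geq\frac{(p-1)\ln2}{16\lceil2\log p\rceil}$$
where $C$ is a quadratic residue code of prime length $p\geq5$.

\item[{(iii)}]
$$s(C)\geq\frac{\kappa\ln\frac{n-1}{\kappa}}{4\big\lceil4(q-1)\lceil\log_qn\rceil\ln n\big\rceil}$$
where $C$ is a constacyclic code over $\mathbb{F}_q$ whose length $n$ is an odd prime not dividing $q$.

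\item[{(iv)}]
$$\rw(P_q)\geq\frac{(q-1)\ln2}{16\lceil4\log q\rceil}$$
where $\rw(P_q)$ is the rank-width of the Paley graph on $q\geq17$ vertices.
\end{itemize}
The bounds (i)--(iii) remain true when orderings are replaced by tree decompositions.
When $\kappa\leq n^{1-\varepsilon}$ for a fixed $\varepsilon>0$, the bound (i) determines $s(C)$ up to a constant factor.
At rate $\frac12$, Reed--Muller codes show that (i) cannot be improved by more than a factor of order $\sqrt{\log n}$.
We do not decide whether the factor $\log n$ can be removed in (ii) and (iv).

\section{Rank inequalities for transitive codes}
In this section, we collect the facts on trellis complexity that we need, and then prove a lower bound for the rank of an arbitrary set of coordinates of a transitive code.

\subsection{Review of trellis complexity}
Let $\mathbb{F}$ be a field and let $\Omega$ be a set of $n\geq3$ coordinates.
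Let $C\subseteq\mathbb{F}^{\Omega}$ be a linear code of dimension $k$ and rate $R=k/n$.
For $T\subseteq\Omega$, the {\it rank} $r(T)$ is the dimension of the projection of $C$ onto $T$.
The function $r$ is increasing, satisfies $r(\{x\})\leq1$, and is submodular:
$$
r(A\cap T)+r(A\cup T)\leq r(A)+r(T).
$$
For $B\subseteq\Omega$, put $r(T\,|\,B)=r(T\cup B)-r(B)$.
Then $r(\cdot\,|\,B)$ is the rank function of the subcode of words vanishing on $B$, so it has the same three properties.

The {\it connectivity} of $T$ is
$$
\lambda(T)=r(T)+r(\Omega\setminus T)-k.
$$
The rank of $T$ in the dual code $C^{\perp}$ is $|T|-k+r(\Omega\setminus T)$.
Hence $C$ and $C^{\perp}$ have the same connectivity function, and $\lambda(T)\leq\kappa$ for all $T$.

Once $\Omega$ is ordered, the state space of the minimal trellis at time $i$ has dimension $\lambda(T_i)$, where $T_i$ consists of the first $i$ coordinates (see \cite{Muder}, \cite{Forney}).
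Thus
$$
s(C)=\min_{\text{orderings}}\ \max_i\ \lambda(T_i).
$$
A {\it cubic tree on $\Omega$} is a tree whose set of leaves is $\Omega$ and whose other vertices have degree $3$.
Each edge of the tree splits $\Omega$ into two {\it sides}.
We put
$$
w(C)=\min_{\text{cubic trees}}\ \max_{\text{sides }T}\ \lambda(T).
$$
The branch-width of the matroid of $C$ is $w(C)+1$.

\begin{lem}\label{cuts}
Let $1\leq t\leq n/2$ be a real number.
Every ordering of $\Omega$ has an initial segment $T$, and every cubic tree on $\Omega$ has a side $T$, such that $t/2<|T|\leq t$.
\end{lem}
\begin{proof}
For an ordering, take the first $\lfloor t\rfloor$ coordinates.
For a tree, take a leaf as the root.
The side below the root has $n-1>t$ elements.
A side with more than $t$ elements is the disjoint union of the two sides immediately below it.
Pass to the larger of these, and repeat until the size is at most $t$.
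\end{proof}

Let $\Aut(C)$ be the group of permutations of $\Omega$ that are induced by monomial maps preserving $C$.
Then $\Aut(C^{\perp})=\Aut(C)$, and $r(gT)=r(T)$ for every $g\in\Aut(C)$.
The code is {\it doubly transitive} if $\Aut(C)$ is.
The following averaging bound is standard.

\begin{lem}\label{average}
If $\Aut(C)$ is transitive, then $r(B)\geq R|B|$ for every $B\subseteq\Omega$.
\end{lem}
\begin{proof}
Let $I$ be an information set.
For each $g\in\Aut(C)$ the set $gI$ is also an information set, so $r(B)\geq|B\cap gI|$.
The average of $|B\cap gI|$ over $g$ is $k|B|/n$.
\end{proof}

\subsection{Lower bounds for the rank of a set of coordinates}
Lemma~\ref{average} only gives $\lambda(T)\geq0$, and any improvement of it gives a lower bound for $\lambda(T)$.
The next lemma needs no symmetry.
As in Petridis' argument \cite{Petridis}, we pass to a subobject on which a ratio is minimal.

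\begin{lem}\label{product}
Assume that $k\geq1$.
Let $\mathbf{T}$ be a random subset of $\Omega$, and put $\rho=\E\,r(\mathbf{T})/k$.
Then there is a proper subset $B$ of $\Omega$ such that $r(\{x\}\,|\,B)=1$ for all $x\notin B$, and
\begin{equation}\label{onestep}
\E\,r(A\cap\mathbf{T}\,|\,B)\leq\rho\,r(A\,|\,B)\qquad\hbox{for all }A\subseteq\Omega.
\end{equation}
\end{lem}
\begin{proof}
Among the sets $B$ with $r(B)<k$, choose one for which
$$
\rho_0=\frac{\E\,r(\mathbf{T}\,|\,B)}{k-r(B)}
$$
is smallest.
The empty set is a candidate, so $\rho_0\leq\rho$.
Adding to $B$ a coordinate $x$ with $r(\{x\}\,|\,B)=0$ changes neither $r(B)$ nor the function $r(\cdot\,|\,B)$.
We may therefore assume that $r(\{x\}\,|\,B)=1$ for all $x\notin B$.

Let $A\subseteq\Omega$. Then
\begin{equation}\label{minimal}
\E\,r(\mathbf{T}\,|\,A\cup B)\geq\rho_0\big(k-r(A\cup B)\big).
\end{equation}
Indeed, this follows from the choice of $B$ if $r(A\cup B)<k$, and otherwise the right side is zero.
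By the submodularity of $r(\cdot\,|\,B)$, every set $T$ satisfies
$$
r(A\cap T\,|\,B)\leq r(T\,|\,B)+r(A\,|\,B)-r(A\cup T\,|\,B)=r(T\,|\,B)-r(T\,|\,A\cup B).
$$
Taking expectations and using (\ref{minimal}), we obtain
$$
\E\,r(A\cap\mathbf{T}\,|\,B)\leq\rho_0\big(k-r(B)\big)-\rho_0\big(k-r(A\cup B)\big)=\rho_0\,r(A\,|\,B).
$$
Since $\rho_0\leq\rho$, this proves (\ref{onestep}).
\end{proof}

We will apply Lemma~\ref{product} to a random image of a fixed set.
The following quantity measures how well these images separate coordinates.

\begin{Definition}
Let $G$ be a transitive permutation group on $\Omega$, and let $T\subseteq\Omega$ be nonempty.
With $g$ uniformly distributed in $G$, put
$$
\beta(T)=\max_{x\neq y}\ \Pr\big[\,y\in gT\ \big|\ x\in gT\,\big].
$$
\end{Definition}

\begin{Theorem}\label{rank}
Let $C$ be a nonzero linear code and let $G$ be a transitive subgroup of $\Aut(C)$.
Let $T\subseteq\Omega$ be nonempty, and let $j$ be a positive integer with $\beta(T)^j\leq n^{-2}$.
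Then
$$
r(T)\geq R|T|\Big(\frac{n-1}{k}\Big)^{1/j}.
$$
\end{Theorem}
\begin{proof}
Put $\tau=|T|/n$.
Apply Lemma~\ref{product} to $\mathbf{T}=gT$, where $g$ is uniform in $G$.
Here $\rho=r(T)/k$.
Let $B$ be the set given by that lemma.
Let $g_1,\ldots,g_j$ be independent and uniform in $G$, and put
$$
A_0=\Omega,\qquad A_i=A_{i-1}\cap g_iT\quad(1\leq i\leq j).
$$
We estimate $\E\,r(A_j\,|\,B)$ in two ways.

Since $g_i$ is independent of $A_{i-1}$, inequality (\ref{onestep}) gives
$\E\,r(A_i\,|\,B)\leq\rho\,\E\,r(A_{i-1}\,|\,B)$.
Together with Lemma~\ref{average}, this yields
\begin{equation}\label{upper}
\E\,r(A_j\,|\,B)\leq\rho^j\big(k-r(B)\big)\leq\rho^jR\,(n-|B|).
\end{equation}

Now fix $x\notin B$.
By transitivity, $\Pr[x\in A_j]=\tau^j$.
For every $y\neq x$ we have $\Pr[x,y\in A_j]\leq\tau^j\beta(T)^j\leq\tau^jn^{-2}$.
Hence
$$
\Pr\big[A_j=\{x\}\big]\geq\tau^j\Big(1-\frac1n\Big).
$$
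These events are disjoint for different $x$, and $r(A_j\,|\,B)=1$ on each of them.
Therefore
\begin{equation}\label{lower}
\E\,r(A_j\,|\,B)\geq\tau^j\Big(1-\frac1n\Big)(n-|B|).
\end{equation}

As $B\neq\Omega$, we may cancel $n-|B|$ between (\ref{upper}) and (\ref{lower}).
This gives $\rho^j\geq\tau^j(n-1)/k$.
The result follows from $r(T)=k\rho$ and $k\tau=R|T|$.
\end{proof}

\begin{Remark}
Only the matroid of $C$ has been used.
Theorem~\ref{rank} therefore holds for every matroid of positive rank with a transitive group of automorphisms, whether or not it is representable.
\end{Remark}

All the bounds in Section 3 are derived from the next result.

\begin{Corollary}\label{connectivity}
Under the hypotheses of Theorem~\ref{rank}, assume further that $\kappa\geq1$. Then
$$
\lambda(T)\geq\frac{|T|}{n}\cdot\frac{\kappa}{j}\,\ln\frac{n-1}{\kappa}.
$$
\end{Corollary}
\begin{proof}
Replacing $C$ by $C^{\perp}$ changes neither $\lambda$ nor $\Aut(C)$, so we may assume that $k=\kappa$.
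Lemma~\ref{average} gives $r(\Omega\setminus T)\geq k-R|T|$, and hence $\lambda(T)\geq r(T)-R|T|$.
Now apply Theorem~\ref{rank} and the inequality $u^{1/j}-1\geq(\ln u)/j$.
\end{proof}

\begin{Example}\label{interleave}
Transitivity alone is not enough.
The code of length $n=2m$ consisting of all words $(u,u)$ with $u\in\mathbb{F}^m$ is cyclic and has rate $\frac12$.
It is a direct sum of $m$ repetition codes, so $s(C)=1$.
If $T$ is a union of supports of these summands, then $\lambda(T)=0$, and $\beta(T)=1$ whenever $T$ is nonempty.
\end{Example}

\section{New lower bounds}
In this section, we estimate $\beta(T)$ for several groups.
Corollary~\ref{connectivity} and Lemma~\ref{cuts} then give the bounds announced in the Introduction.

\subsection{Doubly transitive codes}
We work with a slightly larger class of groups.
For a positive integer $h$, call a permutation group on $\Omega$ {\it $h$-balanced} if it is transitive and each of its orbits on unordered pairs has at least $\frac1h\binom n2$ elements.
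A doubly transitive group is $1$-balanced.

\begin{lem}\label{balanced}
If $G$ is $h$-balanced, then $\beta(T)\leq h|T|/n$ for every nonempty $T\subseteq\Omega$.
\end{lem}
\begin{proof}
Let $x\neq y$.
The pair $g^{-1}\{x,y\}$ is uniform in the orbit of $\{x,y\}$, and at most $\binom{|T|}{2}$ pairs of this orbit lie in $T$.
Hence
$$
\Pr[x,y\in gT]\leq h\binom{|T|}{2}\Big/\binom n2\leq h\frac{|T|^2}{n^2}.
$$
Divide by $\Pr[x\in gT]=|T|/n$.
\end{proof}

\begin{Theorem}\label{doubly}
Let $C$ be a linear code of length $n\geq\max\{3,2h\}$ with $\kappa\geq1$, and assume that $\Aut(C)$ has an $h$-balanced subgroup.
Then every $T\subseteq\Omega$ with $|T|\leq\frac{n}{2h}$ satisfies
$$
\lambda(T)\geq\frac{|T|}{n}\cdot\frac{\kappa\ln\frac{n-1}{\kappa}}{\lceil2\log n\rceil}.
$$
Consequently,
$$
\min\{s(C),w(C)\}\geq\frac{\kappa\ln\frac{n-1}{\kappa}}{4h\lceil2\log n\rceil}.
$$
\end{Theorem}
\begin{proof}
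We may assume that $T$ is nonempty.
Lemma~\ref{balanced} gives $\beta(T)\leq\frac12$, so Corollary~\ref{connectivity} applies with $j=\lceil2\log n\rceil$.
For the second assertion, use Lemma~\ref{cuts} with $t=\frac{n}{2h}$.
\end{proof}

\begin{Example}
Let $C$ be the binary code spanned by the lines of the projective plane over $\mathbb{F}_{2^e}$, where $e\geq2$.
It is doubly transitive, with $n=4^e+2^e+1$ and $k=3^e+1$ (see \cite[Chapter 13]{MS}).
Theorem~\ref{doubly} and the Wolf bound give
$$
\Big(\frac{\ln(4/3)}{16}-o(1)\Big)3^e\leq s(C)\leq3^e+1.
$$
Theorem 1.1, applied to $C$ or to $C^{\perp}$, gives at best a bound of order $2^e$.
\end{Example}

\begin{Example}\label{RM}
The binary Reed--Muller code of order $e$ and length $n=2^{2e+1}$ is doubly transitive and has rate $\frac12$.
By \cite{Berger93}, its state complexity is $\sum_{i=0}^{e}\binom{2i}{i}$, which has order $n/\sqrt{\log n}$.
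So Theorem~\ref{doubly} cannot be improved to a linear bound.
\end{Example}

\subsection{Quadratic residue codes}
Let $p$ be an odd prime, and let $q$ be a prime power that is a nonzero square modulo $p$.
The quadratic residue codes of length $p$ over $\mathbb{F}_q$ are cyclic codes of dimension $\frac{p\pm1}{2}$.
They are invariant under the maps $x\mapsto ax+b$ of $\mathbb{F}_p$, where $a$ is a nonzero square (see \cite[Chapter 16]{MS}).

\begin{lem}\label{multiplier}
Let $H$ be a subgroup of $\mathbb{F}_p^*$, and let $h$ be the index of $H\cup(-H)$ in $\mathbb{F}_p^*$.
Then the group of maps $x\mapsto ax+b$, with $a\in H$ and $b\in\mathbb{F}_p$, is $h$-balanced.
\end{lem}
\begin{proof}
The orbit of $\{x,y\}$ consists of the pairs whose difference lies in $\pm(x-y)H$.
There are $\frac{p(p-1)}{2h}$ such pairs.
\end{proof}

For the subgroup of squares, $h=1$ if $p\equiv3\pmod4$ and $h=2$ if $p\equiv1\pmod4$.
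Moreover, $\kappa=\frac{p-1}{2}$.
Theorem~\ref{doubly} now gives the following result.

\begin{Theorem}\label{QR}
Let $C$ be a quadratic residue code of prime length $p\geq5$. Then
$$
\min\{s(C),w(C)\}\geq\frac{(p-1)\ln2}{16\lceil2\log p\rceil}.
$$
If $p\equiv3\pmod4$, the constant $16$ can be replaced by $8$.
\end{Theorem}

In the same way, Lemma~\ref{multiplier} gives a bound of order $p/\log p$ for the $e$th power residue codes, for every fixed $e\geq2$.

\begin{Example}
Take $q=2$ and $p=2^{31}-1$.
Theorem~\ref{QR} gives $s(C)>3\cdot10^6$, while Theorem 1.1 with the square-root bound gives about $2.3\cdot10^4$.
\end{Example}

\subsection{Constacyclic codes of prime length}
Let $n$ be an odd prime not dividing $q$, and let $\gamma\in\mathbb{F}_q^*$.
A {\it $\gamma$-constacyclic code} $C$ of length $n$ is an ideal of $\mathbb{F}_q[X]/\langle X^n-\gamma\rangle$; for $\gamma=1$ it is a cyclic code.
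We identify $\Omega$ with $\mathbb{Z}_n$.
The maps $c(X)\mapsto Xc(X)$ and $c(X)\mapsto c(X)^q=c(X^q)$ are monomial and preserve $C$.
Hence $\Aut(C)$ contains
$$
G=\{x\mapsto vx+b\,|\,v\in\langle q\rangle,\ b\in\mathbb{Z}_n\},
$$
where $\langle q\rangle$ is the subgroup of $\mathbb{Z}_n^*$ generated by $q$.
This group may have very small orbits on pairs, so we need a different estimate for $\beta(T)$.

\begin{lem}\label{prime}
Put $\ell=\lceil\log_qn\rceil$.
If $1\leq|T|\leq n/2$, then
$$
\beta(T)\leq1-\frac{1}{2(q-1)\ell}.
$$
\end{lem}
\begin{proof}
For $a\in\mathbb{Z}_n$, let $f(a)$ be the number of $u\in T$ with $u+a\notin T$.
Then $f(0)=0$ and $f(a+b)\leq f(a)+f(b)$.
Since $\sum_af(a)=|T|(n-|T|)$, there is an element $b_0$ with $f(b_0)\geq|T|/2$.

Let $a\neq0$.
As $n$ is prime and $n\leq q^{\ell}$, we can write $b_0=\sum_{i=0}^{\ell-1}c_iq^ia$ with $0\leq c_i\leq q-1$.
It follows that
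$$
\frac{|T|}{2}\leq(q-1)\sum_{i=0}^{\ell-1}f(q^ia).
$$
Replace $a$ by $va$ and average over $v\in\langle q\rangle$.
The $\ell$ terms on the right have the same average, so
$$
\E_v\,f(va)\geq\frac{|T|}{2(q-1)\ell}.
$$

Now let $x\neq y$ and put $a=y-x$.
For $g$ uniform in $G$, the pair $(g^{-1}x,g^{-1}y)$ is distributed as $(u,u+va)$, where $u\in\mathbb{Z}_n$ and $v\in\langle q\rangle$ are uniform and independent.
Hence $\Pr[\,y\notin gT\,|\,x\in gT\,]=\E_v\,f(va)/|T|$, and the lemma follows.
\end{proof}

\begin{Theorem}\label{constacyclic}
Let $C$ be a constacyclic code over $\mathbb{F}_q$ with $\kappa\geq1$, whose length $n$ is an odd prime not dividing $q$. Then
$$
\min\{s(C),w(C)\}\geq\frac{\kappa\ln\frac{n-1}{\kappa}}{4\big\lceil4(q-1)\lceil\log_qn\rceil\ln n\big\rceil}.
$$
\end{Theorem}
\begin{proof}
Put $j=\lceil4(q-1)\ell\ln n\rceil$.
For $1\leq|T|\leq n/2$, Lemma~\ref{prime} gives $\beta(T)^j\leq e^{-2\ln n}=n^{-2}$.
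Apply Corollary~\ref{connectivity}, and then Lemma~\ref{cuts} with $t=n/2$.
\end{proof}

\begin{Example}
Every family of binary cyclic codes of prime lengths, with rates bounded away from $0$ and $1$, has state complexity at least of order $n/\log^2n$.
By Example~\ref{interleave}, this fails for composite lengths.
\end{Example}

\subsection{Paley graphs}
Let $\Gamma$ be a graph on $\Omega$, with adjacency matrix $M$ over $\mathbb{F}_2$.
The {\it cut-rank} $\cutrk(T)$ is the rank of the submatrix of $M$ with rows in $T$ and columns in $\Omega\setminus T$.
The {\it rank-width} $\rw(\Gamma)$ is defined in the same way as $w(C)$, with $\cutrk$ in place of $\lambda$ (see \cite{OS}).
Let $\mathbb{K}$ be an algebraic closure of $\mathbb{F}_2$.
We pass from graphs to codes by taking eigenspaces.

\begin{lem}\label{eigenspace}
Let $\theta\in\mathbb{K}$, and let $C=\ker(M-\theta I)\subseteq\mathbb{K}^{\Omega}$.
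Then $\Aut(C)$ contains the automorphism group of $\Gamma$, and $\cutrk(T)\geq\lambda(T)/2$ for every $T\subseteq\Omega$.
\end{lem}
\begin{proof}
The automorphisms of $\Gamma$ commute with $M$, which gives the first assertion.
Let $D$ be the diagonal projection onto the coordinates in $T$.
Then $C+DC=DC\oplus(I-D)C$ has dimension $k+\lambda(T)$.
The restriction of $M-\theta I$ to this space has kernel $C$, and its image is
$$
(M-\theta I)DC=(MD-DM)C.
$$
Hence $\lambda(T)\leq\rank(MD-DM)$.
The matrix $MD-DM$ consists of two off-diagonal blocks, each of rank $\cutrk(T)$.
\end{proof}

Let $q\equiv1\pmod4$ be a prime power.
The {\it Paley graph} $P_q$ has vertex set $\mathbb{F}_q$, and two vertices are adjacent when their difference is a nonzero square.
Let $G$ be the group of maps $x\mapsto ax+b$, where $a$ is a nonzero square.
It acts transitively on the ordered adjacent pairs, and also on the ordered pairs of distinct nonadjacent vertices.

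\begin{lem}\label{paley}
With this notation, the following statements hold.
\begin{itemize}
\item[{\bf(i)}] The matrix $M$ has an eigenspace over $\mathbb{K}$ of dimension $\frac{q-1}{2}$ or $\frac{q+1}{2}$.
\item[{\bf(ii)}] Every nonempty $T\subseteq\mathbb{F}_q$ satisfies $\beta(T)\leq\frac{|T|}{q}+\frac{1}{\sqrt q+1}$.
\end{itemize}
\end{lem}
\begin{proof}
(i) As $q$ is odd, there is a nontrivial additive character $\psi:\mathbb{F}_q\to\mathbb{K}^*$.
The functions $x\mapsto\psi(bx)$, for $b\in\mathbb{F}_q$, form a basis of eigenvectors of $M$.
The eigenvalue belonging to $b$ is $\sum_u\psi(bu)$, where $u$ runs over the nonzero squares.
It takes one value $\theta_0$ when $b$ is a nonzero square and one value $\theta_1$ when $b$ is a nonsquare.
We have $\theta_0+\theta_1=\sum_{u\neq0}\psi(u)=1$ in $\mathbb{K}$, so $\theta_0\neq\theta_1$.
Thus the eigenspace of $\theta_0$ has dimension $\frac{q-1}{2}$ or $\frac{q+1}{2}$.

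(ii) Put $\tau=|T|/q$.
Over the reals, $P_q$ is regular of degree $\frac{q-1}{2}$, and its other eigenvalues are $\frac{-1\pm\sqrt q}{2}$.
Split the indicator vector of $T$ into a constant vector and a vector orthogonal to the constants.
This shows that the number of ordered adjacent pairs in $T$ is at most
$$
\frac{q-1}{2q}|T|^2+\frac{\sqrt q-1}{2}|T|.
$$
There are $\frac{q(q-1)}{2}$ ordered adjacent pairs in all.
Hence, for adjacent $x$ and $y$,
$$
\Pr[x,y\in gT]\leq\tau^2+\frac{\tau}{\sqrt q+1}.
$$
Multiplication by a nonsquare maps $P_q$ onto its complement, so the same bound holds for distinct nonadjacent $x$ and $y$.
Dividing by $\tau$ completes the proof.
\end{proof}

\begin{Theorem}\label{paleywidth}
Let $q\geq17$ be a prime power with $q\equiv1\pmod4$.
Every set $T$ of at most $q/2$ vertices of $P_q$ satisfies
$$
\cutrk(T)\geq\frac{q-1}{q}\cdot\frac{|T|\ln2}{4\lceil4\log q\rceil}.
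$$
Consequently,
$$
\rw(P_q)\geq\frac{(q-1)\ln2}{16\lceil4\log q\rceil}.
$$
\end{Theorem}
\begin{proof}
Let $C$ be the eigenspace in Lemma~\ref{paley}(i), so that $\kappa=\frac{q-1}{2}$.
For $1\leq|T|\leq q/2$, Lemma~\ref{paley}(ii) gives $\beta(T)\leq\frac12+\frac{1}{\sqrt{17}+1}<2^{-1/2}$.
Hence Corollary~\ref{connectivity} applies with $j=\lceil4\log q\rceil$, and Lemma~\ref{eigenspace} gives the first bound.
The second follows from Lemma~\ref{cuts} with $t=q/2$.
\end{proof}

\begin{Example}
The entanglement entropy of a graph state across a cut equals the cut-rank \cite{Hein}.
By Theorem~\ref{paleywidth}, every set $T$ of at most half of the qubits of the Paley graph state has entropy at least of order $|T|/\log q$.
\end{Example}

The same argument determines the rank-width of every graph with a balanced automorphism group up to a logarithmic factor.

\begin{Theorem}\label{graphs}
Let $\Gamma$ be a graph on $n\geq\max\{6,2h\}$ vertices whose automorphism group is $h$-balanced.
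Put $\mu=\min_{\theta\in\mathbb{K}}\rank(M-\theta I)$. Then
$$
\frac{\mu}{16h(h+1)\lceil2\log n\rceil}\leq\rw(\Gamma)\leq\mu.
$$
\end{Theorem}
\begin{proof}
The upper bound holds because $M$ and $M-\theta I$ have the same off-diagonal blocks.
For the lower bound we may assume that $\mu\geq1$.
Let $C$ be an eigenspace of the largest dimension $k=n-\mu$.

The powers of $M$ are symmetric and invariant under the automorphism group.
This group has one orbit on vertices and at most $h$ orbits on unordered pairs.
So the powers of $M$ span a space of dimension at most $h+1$, and the minimal polynomial of $M$ has degree at most $h+1$.
It follows that $M$ has at least $\frac{n}{h+1}$ nonconstant invariant factors.
These have a common root in $\mathbb{K}$, so $k\geq\frac{n}{h+1}$.

Thus $\kappa\geq\frac{\mu}{h+1}$.
Also $\ln\frac{n-1}{\kappa}\geq\ln\frac53>\frac12$, since $\kappa\leq n/2$ and $n\geq6$.
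Lemma~\ref{eigenspace} gives $\rw(\Gamma)\geq w(C)/2$, and Theorem~\ref{doubly} completes the proof.
\end{proof}

\section{Summary and comparisons}
Table 1 compares the new lower bounds with the earlier ones and with the general upper bounds.
All entries are orders of magnitude in the length $n$, or in the number $n$ of vertices.
``Fixed rate'' means that the rate is bounded away from $0$ and $1$.
In Class 2 the number $\varepsilon>0$ is fixed, and in Class 4 the field is fixed.
The earlier bounds are those given by \cite{LV} for codes and by \cite{JMP} for Paley graphs.

\begin{center}
\begin{longtable}{c|l|c|c|c}
\caption{State complexity and rank-width}\\\hline
Class & Family & Earlier & {\bf New} & Upper\\\hline
$1$ & doubly transitive, fixed rate & $d$ & $n/\log n$ & $n$\\\hline
$2$ & doubly transitive, $k\leq n^{1-\varepsilon}$ & $kd/n$ & $k$ & $k$\\\hline
$3$ & quadratic residue codes & $\sqrt n$ & $n/\log n$ & $n$\\\hline
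$4$ & constacyclic, $n$ prime, fixed rate & $d$ & $n/\log^2n$ & $n$\\\hline
$5$ & Paley graphs & $\sqrt n$ & $n/\log n$ & $n$\\\hline
\end{longtable}
\end{center}

The order of growth is now determined in Class 2, and the exponent of growth is determined in the other four classes.
The constants have not been optimized, and for short codes the distance bound is stronger.

Two gaps remain.
In Class 1, the smallest possible order lies between $n/\log n$ and $n/\sqrt{\log n}$, by Theorem~\ref{doubly} and Example~\ref{RM}.
In Classes 3 and 5, we do not know whether the growth is linear.
Example~\ref{RM} shows that a proof of linear growth would have to use more than double transitivity.

\end{document}
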